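\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\rt}{\mathrm{rt}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Approximation threshold for routing via matchings]{Approximation threshold for routing permutations via matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alon, Chung, and Graham introduced the problem of routing a permutation on a graph by a shortest sequence of matchings, now also known as parallel token swapping. For general graphs on $n$ vertices, the best approximation ratio achievable in polynomial time was only known to lie between $4/3$ and $O(n)$. We give an algorithm with ratio $O(\sqrt{n\log n})$, and we show that the exponent $1/2$ is optimal unless the closest vector problem for lattices can be approximated within a polynomial factor in polynomial time. Moreover, ratio $n^c$ is NP-hard to achieve for some $c>0$. Both lower bounds hold for graphs of maximum degree three and for permutations that can be routed in a bounded number of rounds.
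\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Our subject is a routing process due to Alon, Chung, and Graham~\cite{ACG}. Each vertex of a connected graph $G=(V,E)$ on $n$ vertices holds one \emph{agent}. A \emph{round} consists of picking a matching of $G$ and exchanging the two agents on each of its edges, and a \emph{strategy} is a sequence of rounds. A strategy \emph{realizes} a permutation $\pi$ of $V$ if, for every $v$, the agent that starts at $v$ ends at $\pi(v)$. The \emph{routing time} $\rt(G,\pi)$ is the smallest number of rounds in such a strategy. The task of finding a shortest strategy is also called \emph{parallel token swapping}. It arises when one minimizes the depth of a quantum circuit on hardware with restricted connectivity (see~\cite{BGS}).

The routing time is at least the largest distance that an agent has to travel, but it can be much larger. Suppose that every agent on a cycle has to advance by one step. A swap moves one agent in each direction, so the total displacement is zero. Hence some agent must go the long way round, and $n-1$ rounds are needed (see, for example,~\cite{BGS}).

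It was proved in~\cite{ACG} that $3n$ rounds always suffice, and Zhang~\cite{Zhang} reduced this to $3n/2+O(\log n)$. Banerjee and Richards~\cite{BR} and Kawahara, Saitoh, and Yoshinaka~\cite{KSY} showed that deciding whether $\rt(G,\pi)\le 3$ is NP-complete, and Aichholzer et al.~\cite{Aich} showed that computing $\rt(G,\pi)$ is NP-hard even on trees. Good approximations are known on special graphs: an additive error of one on paths~\cite{KSY}, and constant ratios on cycles, subdivided stars, and ladders, by Bansal, G\"unl\"uk, and Shapley~\cite{BGS}. For general graphs, the results above show that ratio $O(n)$ is achievable and that a ratio below $4/3$ is not, unless $\mathrm{P}=\mathrm{NP}$. As far as we know, neither bound has been improved. In particular, it was open whether a constant ratio is possible, as it is when one counts swaps instead of rounds~\cite{Milt}.

\smallskip

We show that the answer lies at $n^{1/2}$, subject to a standard conjecture on lattices. Here is the upper bound.

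\begin{theorem}\label{thm:alg}
There is a deterministic polynomial-time algorithm that, given a connected graph $G$ on $n$ vertices and a permutation $\pi$, finds a strategy that realizes $\pi$ in
$$
O\left(T\sqrt{n}+\sqrt{Tn\log n}\right)
$$
rounds, where $T=\rt(G,\pi)$. Its approximation ratio is thus $O(\sqrt{n\log n})$.
\end{theorem}

The next theorem rules out a constant ratio, and even a small polynomial one. From now on $K=4056$; we have not tried to make this number small.

\begin{theorem}\label{thm:np}
There is a constant $c>0$ such that it is NP-hard to distinguish between $\rt(G,\pi)\le K$ and $\rt(G,\pi)>Kn^c$, for connected graphs $G$ on $n$ vertices with maximum degree at most $3$.
\end{theorem}

To reach the exponent $1/2$, we need the \emph{closest vector problem}. An \emph{instance of dimension $d\ge2$} is a triple $(B,t,\delta)$, where $B\in\Q^{d\times r}$ has linearly independent columns, $t\in\Q^d$, and $\delta>0$ is rational. Writing $\|\cdot\|$ for the maximum norm, put
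$$
\dist(t,B)=\min_{y\in\Z^r}\|By-t\|.
$$
To \emph{approximate the problem within a factor $\gamma$} is to distinguish between $\dist(t,B)\le\delta$ and $\dist(t,B)>\gamma\delta$. The known polynomial-time algorithms only achieve $\gamma=2^{d^{1-o(1)}}$. It is conjectured that $\gamma=d^{O(1)}$ is impossible, and lattice-based cryptography depends on this conjecture (see~\cite{MR}). The choice of norm does not matter here, as passing to the Euclidean norm costs a factor of at most $\sqrt d$.

\begin{theorem}\label{thm:tight}
Let $0<\eps<1/2$. Suppose that a polynomial-time algorithm distinguishes between $\rt(G,\pi)\le K$ and $\rt(G,\pi)>Kn^{1/2-\eps}$, for connected graphs $G$ on $n$ vertices with maximum degree at most $3$. Then the closest vector problem can be approximated within a factor $d^{O(1/\eps)}$ in polynomial time.
\end{theorem}

Both lower bounds are consequences of one reduction, as we explain at the start of Section~\ref{sec:hardness}.

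\begin{theorem}\label{thm:reduction}
There is a constant $C$ with the following property. Given an instance $(B,t,\delta)$ of dimension $d$ and an integer $h\ge3$, one can construct, in time polynomial in $h$ and the size of the instance, a connected graph $G$ with maximum degree at most $3$ and at most $d^Ch^2$ vertices, and a permutation $\pi$, such that
\begin{itemize}
\item[(i)] if $\dist(t,B)\le\delta$, then $\rt(G,\pi)\le K$;
\item[(ii)] if $\dist(t,B)>70h^2\delta$, then $\rt(G,\pi)\ge h$.
\end{itemize}
\end{theorem}

\bigskip

Parts of our proofs resemble the method used by Dudek and Pra\l{}at~\cite{DP} to bound the acquaintance time of random graphs, which builds on~\cite{BST,KMP}. They single out a path, the \emph{spine}, on which swapping odd and even edges alternately makes the agents circulate. The agents are divided into \emph{teams}, and each team is brought to the spine to use this mechanism. Two odd--even rounds rotate the team on the spine cyclically by one step, which is exactly the permutation that is slow on a cycle. In our reduction many teams are lined up behind a spine, and the rotation is handed from team to team. It reaches the far end of the line in four rounds, however long the line is. Every fast strategy turns out to draw an integer amount of rotation from each spine, and these integers solve a prescribed linear system. Our algorithm uses the method's gathering step in its last phase: it reduces the problem to one in which few agents are misplaced, gathers them as a team on a small subtree, and rearranges them there.

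Two ingredients of the reduction have close relatives elsewhere. A four-step swap schedule that rotates the boundary of a planar region and fixes its interior appears in the work of Rudner, Lindner, Berg, and Levin~\cite{RLBL}, and the net flow that obstructs a fast rotation of a cycle is a simple case of the index of Gross, Nesme, Vogts, and Werner~\cite{GNVW}. Linear equations were encoded in two-dimensional complexes, for a different purpose, by Ding, Kyng, Probst Gutenberg, and Zhang~\cite{DKPZ}.

\bigskip

Logarithms are natural, $[m]=\{1,\dots,m\}$, and permutations are composed from right to left. We often use the fact that running a strategy backwards realizes the inverse permutation.

Section~\ref{sec:systems} converts lattice instances into sparse linear systems. Section~\ref{sec:hardness} contains the proofs of the lower bounds, and Section~\ref{sec:algorithm}, which can be read independently, contains the algorithm. Some open questions are collected in Section~\ref{sec:remarks}.

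\section{Short solutions of sparse linear systems}\label{sec:systems}

The size of the graph in Theorem~\ref{thm:reduction} must not depend on the lengths of the numbers in the instance. We arrange this by a routine use of basis reduction~\cite{LLL} and the nearest plane method~\cite{Babai}.

\begin{lemma}\label{lem:short}
Given an instance $(B,t,\delta)$ of dimension $d$, one can in polynomial time either decide whether $\dist(t,B)\le\delta$, or compute an instance $(B',t',\delta')$ of dimension $d$, consisting of integers with $O(d^2)$ bits, such that
\begin{itemize}
\item[(i)] if $\dist(t,B)\le\delta$, then $\dist(t',B')\le\delta'$;
\item[(ii)] if $g\ge1$ and $\dist(t',B')\le g\delta'$, then $\dist(t,B)\le 7g\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
Rescale so that $\delta=1$, and write $|\cdot|$ for the Euclidean norm. By~\cite{LLL}, in polynomial time we can pass to a basis $b_1,\dots,b_r$ of the same lattice whose Gram--Schmidt vectors satisfy
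\begin{equation}\label{eq:lll}
|b_i|\le 2^d|b_j^*| \qquad\text{for all } i\le j.
\end{equation}
We now modify $B$ and $t$ in three steps, none of which decreases $\dist(t,B)$.

First, suppose that $|b_r^*|>2d$. If $\|By-t\|\le1$, then $y_r$ must be the integer nearest to $\langle t,b_r^*\rangle/|b_r^*|^2$. Subtract this multiple of $b_r$ from $t$ and delete $b_r$. This preserves the property $\dist(t,B)\le1$. Repeat as long as possible. If no vector remains, then testing whether $\|t\|\le 1$ decides the instance. Otherwise, \eqref{eq:lll} gives $|b_i|\le d2^{d+1}$ for all remaining $i$.

Second, replace each $b_i$ with $|b_i|<1/d$ by an integer multiple whose length is in $[1/d,2/d]$. Every point of the old lattice is within distance $1$ of the new lattice, so $\dist(t,B)$ grows by at most $1$. The ratios $|b_i^*|/|b_i|$ do not change, and hence $|b_i^*|\ge 2^{-d}/d$ for all $i$. The singular values of $B$ are at most $d^22^{d+1}$ and their product is $\prod_i|b_i^*|$, so the smallest one is at least $2^{-O(d^2)}$.

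Third, subtract a lattice vector from $t$ so that the projection of $t$ onto the span of the $b_i$ has all its coefficients in $[0,1)$. Put $\tau=d^22^{d+1}+2d$. If $|t|>\tau$, then the Euclidean distance from $t$ to the span exceeds $2d$. In this case $\dist(t,B)>2$, so the original distance exceeded $1$ and the instance is decided. We may therefore assume that $|t|\le\tau$.

Round the entries of $B$ and $t$ to multiples of $1/M$, obtaining $\tilde B$ and $\tilde t$. By the bound on the smallest singular value, we can choose an integer $M=2^{O(d^2)}$ so that $\|\tilde t-t\|\le1/2$ and $\|(\tilde B-B)y\|\le\|By\|/(2\tau)$ for every real vector $y$. In particular, the columns of $\tilde B$ are independent. For $D=\|By-t\|$ and $\tilde D=\|\tilde By-\tilde t\|$ we get
$$
|\tilde D-D|\le\frac{D+\tau}{2\tau}+\frac12\le\frac D4+1.
$$
Thus $D\le2$ implies $\tilde D\le4$, and $\tilde D\le4g$ implies $D\le7g$. The instance $(M\tilde B,M\tilde t,4M)$ has the required properties.
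\end{proof}

Let $e_1=(1,0,\dots,0)^{\mathsf T}$ and $A=(a_{ij})\in\{-1,0,1\}^{m\times k}$. We call the system $Ax=e_1$ \emph{sparse} if every equation contains between one and five variables, every variable occurs in between one and three equations, and the bipartite incidence graph of equations and variables is connected.

\begin{lemma}\label{lem:sparse}
Given an instance $(B,t,\delta)$ consisting of integers, one can construct in polynomial time a sparse system $Ax=e_1$ such that
\begin{itemize}
\item[(i)] if $\dist(t,B)\le\delta$, then the system has a solution in $\{0,1\}^k$;
\item[(ii)] if the system has a solution $x\in\Z^k$ with $\|x\|\le g$, then $\dist(t,B)\le5g\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
By Cramer's rule, we can compute a polynomially bounded integer $\kappa$ such that $\|By-t\|\le\delta$ implies $\|y\|<2^\kappa$. Let $\kappa'=\lfloor\log_2(2\delta)\rfloor$. Take variables $u$, $y_{j,s}$, and $z_{i,s}$, with the equation $u=1$ and the equations
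\begin{equation}\label{eq:dense}
\sum_{j=1}^r B_{ij}\Big(-2^\kappa u+\sum_{s=0}^{\kappa}2^sy_{j,s}\Big)-t_iu=-\delta u+\sum_{s=0}^{\kappa'}2^sz_{i,s}\qquad(i\in[d]).
\end{equation}
This system satisfies (i), as one sees by writing $y_j+2^\kappa$ and $(By-t)_i+\delta$ in binary. It also satisfies (ii), because $g\ge1$ and the right-hand side of~\eqref{eq:dense} has absolute value at most $\delta+4g\delta$. We make the system sparse while keeping both properties.

In each equation~\eqref{eq:dense}, move terms across until all coefficients are positive, and expand the coefficients in binary. Each side becomes a sum of polynomially many terms $2^sw$, where $w$ is a variable. On each side, go through the exponents in increasing order. While there are two terms $2^sw$ and $2^sw'$ with the current exponent, replace them by $2^sf+2^{s+1}f'$, where $f$ and $f'$ are new variables, and add the equation
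$$
w+w'=f+f'+f'.
$$
The number of terms stays the same. Beyond the largest original exponent, each exponent receives one term fewer than the previous one had, so the process stops after polynomially many replacements. Each side now has at most one term with any given exponent. Replace~\eqref{eq:dense} by the equations saying that, for each exponent, the variables on the two sides are equal, a missing term being read as $0$.

A $0/1$ solution of the old system extends to a $0/1$ solution of the new one: let $f$ and $f'$ be the binary digits of $w+w'$, and use the uniqueness of binary expansions. Conversely, \eqref{eq:dense} is a linear consequence of the new equations. So (i) and (ii) still hold.

Each equation now has at most five occurrences of variables. Replace every occurrence by a separate copy of its variable, and link the copies of each variable by a chain of equalities. This gives coefficients in $\{-1,0,1\}$ and the required bounds on rows and columns. The equation $u=1$, which we list first, is the only inhomogeneous one. Finally, keep only its component of the incidence graph. The other components are solved by setting their variables to zero, so (i) and (ii) are not affected.
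\end{proof}

\section{Hardness of approximation}\label{sec:hardness}

We first deduce the two lower bounds from Theorem~\ref{thm:reduction}.

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
Choose an integer $a\ge2$ with $a=O(1/\eps)$ and $2\eps a>C/2+\log_2K$. Apply Theorem~\ref{thm:reduction} with $h=d^a$. The number $n$ of vertices satisfies
$$
Kn^{1/2-\eps}\le Kd^{C/2}h^{1-2\eps}<h.
$$
Hence the assumed algorithm distinguishes between $\dist(t,B)\le\delta$ and $\dist(t,B)>70d^{2a}\delta$.
\end{proof}

For Theorem~\ref{thm:np} we use a recent result of Song~\cite{Song} on syndrome decoding, which strengthens a 2026 result of OpenAI. We need it only for $\eps=1/4$.

\begin{lemma}[\cite{Song}]\label{lem:song}
Fix $0<\eps<1$. Given a system $Hx=s$ of linear equations over $\mathbb F_2$ in $N$ variables and a positive integer $w$, it is NP-hard to distinguish the case that some solution has Hamming weight at most $w$ from the case that every solution has Hamming weight more than $N^{1-\eps}w$.
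\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:np}]
Take an input to Lemma~\ref{lem:song} with $\eps=1/4$. If the system has no solution, or if $w\ge N^{1/4}$, then Gaussian elimination tells the two cases apart. So assume that $w<N^{1/4}$, that $x_0\in\{0,1\}^N$ is a solution, and that $N$ is large. Compute a basis $B_0$ of the lattice $\{x\in\Z^N:Hx\equiv0 \pmod 2\}$.

We pass to the maximum norm with a Hadamard matrix, a familiar device in this area (see, for example,~\cite{HS}). Let $d$ be the power of two with $N\le d<2N$, and let $F$ consist of $N$ columns of the Sylvester--Hadamard matrix of order $d$. Then $\|x\|_2\le\|Fx\|\le\|x\|_1$ for every $x$. Put $B=FB_0$, $t=Fx_0$, and $\delta=w$. In the first case of Lemma~\ref{lem:song} we have $\dist(t,B)\le\delta$. In the second case every vector $x_0-B_0y$ has more than $N^{3/4}w$ odd coordinates, so
$$
\dist(t,B)>(N^{3/4}w)^{1/2}\ge N^{1/4}\delta.
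$$
Apply Theorem~\ref{thm:reduction} with $h=\lfloor N^{1/8}/9\rfloor$. The graph has $n\le(2N)^{C+1}$ vertices, and so $h>Kn^c$ for $c=1/(9C+9)$ and $N$ large.
\end{proof}

\begin{rem}
Lemma~\ref{lem:song} is used nowhere else. One may instead apply Theorem~\ref{thm:reduction} to the older theorem of Dinur~\cite{Dinur} that the closest vector problem in the maximum norm is NP-hard to approximate within $d^{\Omega(1/\log\log d)}$. This gives Theorem~\ref{thm:np} with $n^{c/\log\log n}$ in place of $n^c$.
\end{rem}

\bigskip

We turn to the construction behind Theorem~\ref{thm:reduction}. Fix a sparse system $Ax=e_1$ with $m$ equations and $k$ variables and an integer $h\ge3$, and put $L=2h$. We build a graph $G_0$ of bounded degree; the degree will be lowered to three at the end.

For each $i\in[m]$, take a \emph{ring} of vertices $(i,p)$, $-L\le p\le L$. Let $\theta_i$ be the permutation that adds $1$ to $p$ modulo $2L+1$ on this ring and fixes all other vertices. The ring is covered by two sequences
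$$
R_i^{\sigma}=\big((i,0),(i,\sigma),(i,2\sigma),\dots,(i,L\sigma)\big),\qquad\sigma\in\{1,-1\}.
$$
For each $j\in[k]$, take a sequence $Q_j$ of $L+1$ new vertices. The sequences $R_i^\sigma$ and $Q_j$ are called \emph{segments}. For $j\in[k]$ and $\sigma\in\{1,-1\}$, the \emph{track} $(j,\sigma)$ is the cyclic sequence that consists of $Q_j$ followed by the segments $R_i^{\sigma a_{ij}}$, for all $i$ with $a_{ij}\ne0$ in increasing order. Let $\rho_{j,\sigma}$ send each vertex of this track to its successor and fix all other vertices.

There are no edges so far. They come from attaching a \emph{tube} to every track. Let the track have $\ell$ vertices, and name them $w(z,0)$, $z\in\Z_\ell$, in their cyclic order. Add new vertices $w(z,q)$ for $z\in\Z_\ell$ and $q\in[L]$. The vertices with a given $q\in\{0,\dots,L\}$ form a \emph{layer} of the tube, and those with a given $z$ form a \emph{column}. The edges of the tube are those of the matchings
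$$
\alpha_q=\{w(z,q)w(z,q+1):z\in\Z_\ell\},\qquad
\beta_q=\{w(z+1,q)w(z,q+1):z\in\Z_\ell\}
$$
for $0\le q<L$, together with
$$
\alpha_L=\{w(z,L)w(-z,L):2z\ne0\},\qquad
\beta_L=\{w(z,L)w(1-z,L):2z\ne1\}.
$$
The last two matchings are the alternate edges of a path that visits layer $L$ in the order $0,1,-1,2,-2,\dots$. This path is the \emph{spine} of the tube. Different tubes can share vertices only in layer $0$.

The graph $G_0$ is the union of the $2k$ tubes. Since $\ell\le4(L+1)$, it has at most $8k(L+1)^2$ vertices. A vertex in layer $0$ lies on at most ten tracks and has two edges in each of their tubes, and all other vertices have degree at most four. So the maximum degree is at most $20$. Each tube is connected, and both tubes of $j$ contain $(i,0)$ whenever $a_{ij}\neq0$. As the incidence graph of the system is connected, so is $G_0$.

The permutation to be routed is $\theta_1$. In the next lemma, the agents in each layer act as one team.

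\begin{lemma}\label{lem:tube}
Each $\rho_{j,\sigma}$ can be realized in four rounds, using only edges of its tube.
\end{lemma}

\begin{proof}
For $q<L$, the round $\alpha_q$ followed by $\beta_q$ sends $w(z,q)$ to $w(z+1,q)$ and $w(z,q+1)$ to $w(z-1,q+1)$. That is, it rotates layer $q$ forwards and layer $q+1$ backwards. On the spine, $\alpha_L$ followed by $\beta_L$ acts as $z\mapsto-z\mapsto z+1$, so it rotates layer $L$ forwards.

In the first two rounds, do this for all even $q\le L$ at once. The even layers move forwards and the odd layers backwards. In the next two rounds, do it for all odd $q$. The odd layers move forwards, and the even layers other than layer $0$ move backwards. Everything cancels except the rotation of layer $0$.
\end{proof}

\begin{lemma}\label{lem:complete}
If $Ax=e_1$ has a solution $x\in\{0,1\}^k$, then $\rt(G_0,\theta_1)\le104$.
\end{lemma}

\begin{proof}
We claim that
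\begin{equation}\label{eq:column}
\rho_{j,-1}^{-1}\,\rho_{j,1}=\prod_{i=1}^m\theta_i^{a_{ij}}.
\end{equation}
A vertex of $Q_j$ has the same successor on both tracks of $j$, so the left-hand side fixes it. Consider a ring $i$ with $a=a_{ij}\ne0$. For $0\le p<L$, the vertex $(i,pa)$ is sent by $\rho_{j,1}$ to $(i,(p+1)a)$, which is not on the track $(j,-1)$. The vertex $(i,La)$ is sent to the first vertex of the next segment. That vertex lies on both tracks, and $\rho_{j,-1}^{-1}$ sends it to $(i,-La)$. For $1\le p\le L$, the vertex $(i,-pa)$ is fixed by $\rho_{j,1}$ and is then sent to $(i,-(p-1)a)$. In all cases $a$ is added to the second coordinate modulo $2L+1$. The remaining vertices lie on neither track, and~\eqref{eq:column} follows.

The $\theta_i$ commute, so the product of the permutations~\eqref{eq:column} over all $j$ with $x_j=1$ is $\prod_i\theta_i^{(Ax)_i}=\theta_1$, in any order. By Lemma~\ref{lem:tube}, each factor takes eight rounds. A variable shares an equation with at most twelve others. Hence the variables can be split into thirteen classes so that, within a class, tubes of different variables are vertex-disjoint. Handling the variables of each class in parallel takes $13\cdot8=104$ rounds in total.
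\end{proof}

For the converse we need very little information about a strategy. Call a family of walks in $G_0$ \emph{$T$-balanced} if
\begin{itemize}
\item each walk has at most $T$ steps;
\item each edge is traversed, in total, equally often in its two directions, and at most $T$ times in each;
\item for every vertex $v$ of the first ring the family contains one walk from $v$ to $\theta_1(v)$, and all its other walks are closed.
\end{itemize}

\begin{lemma}\label{lem:sound}
If $G_0$ has a $T$-balanced family with $T<h$, then $Ax=e_1$ has a solution $x\in\Z^k$ with $\|x\|\le2h^2$.
\end{lemma}

\begin{proof}
Call a walk of the family \emph{deep} if it starts in a layer $q>h$ of some tube, and \emph{shallow} otherwise. Since $T<h$, a deep walk never reaches layer $0$ and so stays in its tube, while a shallow walk never reaches a spine. All deep walks are closed.

Fix a track $(j,\sigma)$, and for each directed edge count its traversals by the deep walks of this tube, minus the traversals in the opposite direction. As the walks are closed, this is an integer circulation on the tube. No other walks use the spine of this tube, so the balance condition shows that the circulation vanishes on every spine edge. Any other edge of the tube lies within a column or joins two consecutive columns. By conservation of flow at each column, the net flow from column $z$ to column $z+1$ does not depend on $z$. Denote this integer by $y_{j,\sigma}$. Apart from spine edges, consecutive columns are joined by $L$ edges, so
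$$
|y_{j,\sigma}|\le LT\le2h^2.
$$

Define the \emph{shadow} of a vertex $w(z,q)$ to be $w(z,0)$. Let $S=(s_0,\dots,s_L)$ be one of the segments $Q_j$ or $R_i^{1}$. For a walk $W$, let $\omega_S(W)$ be the number of its steps along non-spine edges in which the shadow changes from $s_h$ to $s_{h+1}$, minus the number of such steps in which it changes from $s_{h+1}$ to $s_h$. By the balance condition, $\omega_S$ sums to zero over the family. We compute this sum in a second way.

The deep walks in the tube of $(j,\sigma)$ contribute $y_{j,\sigma}$ if $S$ is a segment of this track. Otherwise $s_h$ is not on the track, and they contribute nothing.

Now let $W$ be shallow. It avoids the spines, so its successive shadows are equal or are consecutive on some track. If its shadow never visits $s_h$, then $\omega_S(W)=0$. Suppose that it does. For $0<p<L$, the only vertices next to $s_p$ on any track are $s_{p-1}$ and $s_{p+1}$. As $W$ has at most $h-1$ steps, its shadow moves along the path $s_1,\dots,s_{L-1}$ and never leaves it. So $\omega_S(W)$ is the net number of crossings of one edge of a path, and is determined by the ends of $W$. It is zero if $W$ is closed. If $W$ goes from $v$ to $\theta_1(v)\ne v$, then it is zero unless $S=R_1^1$ and $v=(1,h)$. The walk from $(1,h)$ to $(1,h+1)$ does contribute $1$ when $S=R_1^1$. Therefore
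\begin{equation}\label{eq:segment}
\sum_{(j,\sigma)\text{ containing }S}y_{j,\sigma}=
\begin{cases}
-1&\text{if }S=R_1^1,\\
0&\text{otherwise.}
\end{cases}
\end{equation}

Taking $S=Q_j$ in~\eqref{eq:segment} gives $y_{j,1}+y_{j,-1}=0$. Thus $y_{j,\sigma}=-\sigma x_j$ for an integer $x_j$ with $|x_j|\le2h^2$. The tracks that contain $R_i^1$ are the tracks $(j,a_{ij})$ with $a_{ij}\ne0$. Taking $S=R_i^1$ in~\eqref{eq:segment} therefore gives the $i$-th equation of $Ax=e_1$.
\end{proof}

We can now assemble the reduction.

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Apply Lemma~\ref{lem:short}. If it decides the instance, let $G$ be a path with $h$ edges, and let $\pi$ be the identity if $\dist(t,B)\le\delta$ and the transposition of the two ends if not. Otherwise, apply Lemma~\ref{lem:sparse} to $(B',t',\delta')$. This gives a sparse system with $k=d^{O(1)}$ variables, from which we build $G_0$.

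To obtain $G$, replace each vertex $v$ of $G_0$ by a path $v^1,\dots,v^{20}$, and attach the edges at $v$ to distinct vertices of this path. Then $G$ is connected, has maximum degree at most $3$, and has at most $160k(2h+1)^2\le d^Ch^2$ vertices for a suitable $C$. Let $\pi$ send $v^1$ to $\theta_1(v)^1$ for every $v$ and fix all other vertices.

Suppose that $\dist(t,B)\le\delta$. The system then has a $0/1$ solution, so $\rt(G_0,\theta_1)\le104$ by Lemma~\ref{lem:complete}. To imitate a swap on an edge $uv$ of $G_0$, move the agents at $u^1$ and $v^1$ along their paths to the ends of the corresponding edge of $G$, swap them, and reverse the earlier moves. This realizes the transposition of $u^1$ and $v^1$ in at most $39$ rounds, and it can be done for all edges of a matching at once. Hence $\rt(G,\pi)\le39\cdot104=K$, which proves (i).

Suppose that $\pi$ is realized in $T<h$ rounds. Follow each agent and ignore its moves within the paths $v^1,\dots,v^{20}$. The resulting walks in $G_0$ form a $T$-balanced family, because a swap traverses its edge once in each direction. By Lemma~\ref{lem:sound}, the system has an integer solution with $\|x\|\le2h^2$. Lemma~\ref{lem:sparse} gives $\dist(t',B')\le10h^2\delta'$, and Lemma~\ref{lem:short} gives $\dist(t,B)\le70h^2\delta$. This proves (ii).
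\end{proof}

\section{Approximation algorithm}\label{sec:algorithm}

The algorithm cuts the graph into clusters of small radius. It first moves every agent to the right cluster, then delivers most agents along short paths, and finally treats the remaining agents of each cluster as one team. Every object whose existence is asserted in the lemmas below can be found in deterministic polynomial time. For the first lemma this follows from its proof in~\cite{ACG}, and for the others it will be clear from our proofs.

\begin{lemma}[\cite{ACG}]\label{lem:acg}
Every permutation of a connected graph on $n$ vertices can be realized in at most $3n$ rounds.
\end{lemma}

If few agents have to move, it is better to gather them first. The gathering step below is a variant of~\cite[Claim~2.1]{BST}, which is the tool used in~\cite{DP} to bring teams to the spine.

\begin{lemma}\label{lem:team}
On a connected graph of radius at most $R$, a permutation that moves $s$ vertices can be realized in at most $2R+7s$ rounds.
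\end{lemma}

\begin{proof}
Take a rooted spanning tree of depth at most $R$, and regard each vertex as one of its own ancestors. List the moved vertices as $v_1,\dots,v_s$, in order of nondecreasing depth. Let $z_i$ be the ancestor of $v_i$ closest to the root that is not among $z_1,\dots,z_{i-1}$. It exists, since $v_i$ is not an ancestor of any earlier $v_j$. By induction, each set $\{z_1,\dots,z_i\}$ spans a subtree that contains the root.

Let the agent at $v_i$ wait for $2i$ rounds and then climb one edge per round until it reaches $z_i$. Suppose that $j<i$ and that $u$ lies on the routes of both agents. Then $u\ne v_i$ and $u\ne z_j$. Moreover, agent $j$ is due at $u$ at least two rounds before agent $i$, so it leaves $u$ in an earlier round than the one in which agent $i$ enters. Hence the swaps of each round form a matching, and the $s$ agents do not disturb each other.

After $R+2s$ rounds we have realized a permutation $\mu$ with $\mu(v_i)=z_i$ for all $i$. If $\pi$ is the given permutation, then $\mu\pi\mu^{-1}$ moves only $z_1,\dots,z_s$. Realize it on this subtree by Lemma~\ref{lem:acg}, and then realize $\mu^{-1}$.
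\end{proof}

Next we find short paths with little overlap. The rounding is that of Beck and Fiala~\cite{BF}; see~\cite{ST} for a similar step in packet routing.

\begin{lemma}\label{lem:paths}
Suppose that $\rt(G,\pi)\le T\le n$. Then there are paths $P_v$ from $v$ to $\pi(v)$, for $v\in V$, such that each path has at most $T$ edges and each vertex lies on at most $3(T+1)$ of the paths.
\end{lemma}

\begin{proof}
Form a digraph on $V\times\{0,\dots,T\}$ with an arc from $(u,q)$ to $(u',q+1)$ whenever $u=u'$ or $uu'\in E$. Ask for a unit flow from $(v,0)$ to $(\pi(v),T)$ for each $v$, with total flow at most $1$ through each node. An optimal strategy shows that this linear program is feasible. Solve it, decompose the flows, and erase loops. For each $v$ we get polynomially many weighted paths of $G$ from $v$ to $\pi(v)$, of total weight $1$ and with at most $T$ edges each. The \emph{load} of a vertex, that is, the total weight of the paths through it, is at most $T+1$.

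Call a path \emph{undecided} if its weight lies strictly between $0$ and $1$, and call a vertex \emph{crowded} if it lies on more than $2(T+1)$ undecided paths. Suppose that there are $f>0$ undecided paths. Then fewer than $f/2$ vertices are crowded. Also, at most $f/2$ sources $v$ have an undecided path, since each such source has at least two. Hence some nonzero change of the undecided weights preserves the total weight of every source and the load of every crowded vertex. Move in this direction until an undecided weight reaches $0$ or $1$, and repeat.

In the end each source has one path of weight $1$. The load of a vertex is constant while the vertex is crowded, and afterwards it grows by at most $2(T+1)$.
\end{proof}

The next lemma combines the reversal trick of~\cite{ACG} with initial delays, as used by Leighton, Maggs, and Rao~\cite{LMR}.

\begin{lemma}\label{lem:swap}
Suppose that disjoint pairs of vertices are joined by paths with at most $D$ edges, and that each vertex lies on at most $b$ of these paths. Then the permutation that transposes all the pairs and fixes all other vertices can be realized in $O(bD)$ rounds.
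\end{lemma}

\begin{proof}
The \emph{terminals} of a path $(p_0,\dots,p_\ell)$ are $p_0$, $p_{\ell-1}$, and $p_\ell$. Two paths \emph{interfere} if one contains a terminal of the other. Among any $f$ paths there are at most $3bf$ interfering pairs. So we can order the paths in such a way that each interferes with at most $6b$ earlier ones.

In this order, give each path a colour in $[10b+1]$ and a delay $\tau\in[D]$. The path is then scheduled to use the edge $p_{i-1}p_i$ in round $\tau+i$, for $1\le i\le\ell-1$. We require that two paths of the same colour do not interfere and never use intersecting edges in the same round. Interference excludes at most $6bD$ choices of colour and delay. Each edge of the current path meets at most $4b$ edges of earlier paths, counted with multiplicity, and each of these excludes at most one choice. At most $10bD$ choices are excluded in all, so one remains.

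Treat the colours one after another. For a given colour, perform the scheduled swaps, which takes at most $2D$ rounds. No path of this colour contains a terminal of another. So, on each path, the agent at $p_0$ waits undisturbed, moves in consecutive rounds to $p_{\ell-1}$, and stays there, while the agent at $p_\ell$ does not move. Now swap along the last edges of these paths, which form a matching, and run the earlier rounds backwards. The result is that the ends of each path of this colour are transposed and all other agents are restored. The total number of rounds is at most $(10b+1)(4D+1)$.
\end{proof}

Our last tool is the ball-growing argument of Awerbuch~\cite{Awer}.

\begin{lemma}\label{lem:clusters}
Let $T\ge1$ be an integer and let $0<\eps\le1$. There are a partition of $V$ into \emph{clusters} and a set $X\subseteq V$ with $|X|\le\eps n$ such that
\begin{itemize}
\item[(i)] each cluster induces a connected graph of radius at most $T+4T\eps^{-1}\log n$;
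\item[(ii)] every walk with at most $T$ steps that meets two clusters lies entirely in $X$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $H$ be the graph induced by the vertices not yet in a cluster. Choose a vertex of $H$, and let $N_r$ be the ball of radius $r$ around it in $H$. Take the least $i\ge0$ with $|N_{(2i+2)T}|\le(1+\eps)|N_{2iT}|$. Then $(1+\eps)^i\le n$, so $i\le2\eps^{-1}\log n$. Make $N_{(2i+1)T}$ a cluster, add $N_{(2i+2)T}\setminus N_{2iT}$ to $X$, and repeat. This gives (i). The number of vertices added to $X$ is at most $\eps$ times the size of the new cluster, so $|X|\le\eps n$.

For (ii), consider the earliest cluster that the walk meets. When this cluster was formed, the walk lay in $H$ and had vertices both inside and outside $N_{(2i+1)T}$. Having at most $T$ steps, it lay in $N_{(2i+2)T}\setminus N_{2iT}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
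We may assume that $\pi$ is not the identity. The algorithm runs the procedure below for each integer $T$ with $1\le T\le\sqrt n$, abandoning a value if some step cannot be carried out. It returns the shortest among the strategies found and the one given by Lemma~\ref{lem:acg}. The latter is good enough if $\rt(G,\pi)>\sqrt n$, so it suffices to analyse the procedure for $T=\rt(G,\pi)\le\sqrt n$.

Take the paths $P_v$ from Lemma~\ref{lem:paths}. Apply Lemma~\ref{lem:clusters} with $\eps=\sqrt{T\log n/n}\le1$. Then $|X|$ and the largest radius $R$ of a cluster are both $O(\sqrt{Tn\log n})$.

\smallskip
\emph{Phase 1: moving agents to their clusters.} Call an agent a \emph{migrant} if its start and its destination are in different clusters. Consider an optimal strategy, for the purpose of analysis only. By Lemma~\ref{lem:clusters}(ii), the walk of any agent that ever changes cluster lies in a single component of $G[X]$. In particular, this holds for all migrants.

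Fix a component $Y$ of $G[X]$ and a cluster $U$. The edges between $Y\cap U$ and $Y\setminus U$ are crossed equally often in the two directions, and only by agents whose walks lie in $Y$. For such an agent, the net number of crossings out of $U$ is $1$ if it is a migrant starting in $U$, is $-1$ if it is a migrant bound for $U$, and is $0$ otherwise. Hence, among the migrants that start in $Y$, the number starting in $U$ equals the number bound for $U$.

This equality concerns only $\pi$ and the partition. It allows us to permute the migrants of $Y$ among their starting vertices so that each lands in the cluster of its destination. Realize these permutations by Lemma~\ref{lem:acg}, in all components at once, in at most $3|X|$ rounds. The permutation $\pi'$ that remains to be realized maps each cluster to itself, and $\pi'(v)=\pi(v)$ for all $v\notin X$.

\smallskip
\emph{Phase 2: delivering most agents.} Let $\lambda=\lceil\sqrt n/T\rceil$. On each cycle of $\pi'$ of length $\ell>\lambda$, mark $\lceil\ell/\lambda\rceil\le2\ell/\lambda$ vertices so that any $\lambda$ consecutive vertices include a marked one. Let $S$ consist of $X$ and the marked vertices, so that
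$$
|S|\le|X|+2T\sqrt n.
$$
Cut the cycles of $\pi'$ after each vertex of $S$, and cut each cycle disjoint from $S$ at one arbitrary place. This splits $V$ into sequences $(v_1,\dots,v_\ell)$ with $\ell\le\lambda$, each inside one cluster. For $i<\ell$ we have $v_i\notin S$, and so $v_{i+1}=\pi'(v_i)=\pi(v_i)$. Thus $P_{v_i}$ joins $v_i$ to $v_{i+1}$.

For $q=1,\dots,\lambda-1$ in turn, transpose $v_{\ell-q}$ and $v_{\ell-q+1}$ in all sequences with $\ell>q$. By Lemma~\ref{lem:swap}, each value of $q$ takes $O(T^2)$ rounds, and so the phase takes $O(T\sqrt n)$ rounds. In each sequence, the agent at $v_i$ is moved to its destination $v_{i+1}$ for every $i<\ell$. The agent at $v_\ell$ is moved to $v_1$. If $v_\ell\notin S$, then the sequence is a whole cycle, and this agent has arrived as well.

\smallskip
\emph{Phase 3: delivering the remaining teams.} At most $|S|$ agents are still misplaced, and each of them is in the right cluster. Apply Lemma~\ref{lem:team} in all clusters at once. This takes at most $2R+7|S|$ rounds.

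\smallskip
The three phases together realize $\pi$ in $O(T\sqrt n+\sqrt{Tn\log n})$ rounds.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

By Theorems~\ref{thm:alg} and~\ref{thm:tight}, the optimal exponent in the approximation ratio for $\rt(G,\pi)$ is $1/2$, provided that the closest vector problem is hard to approximate within every polynomial factor. Under the weaker assumption $\mathrm P\ne\mathrm{NP}$, we know only that the exponent lies in $(0,1/2]$. Our route is unlikely to give NP-hardness all the way up to $1/2$. It needs a gap that is a large power of the dimension, and for such gaps the closest vector problem is in $\mathrm{NP}\cap\mathrm{coNP}$~\cite{AR}. Is the gap problem of Theorem~\ref{thm:tight} itself in $\mathrm{coNP}$ when $\eps$ is small?

The ratio in Theorem~\ref{thm:alg} is $O(\sqrt n)$ as soon as $\rt(G,\pi)\ge\log n$. We do not know whether the factor $\sqrt{\log n}$ can be removed in the remaining range. We also do not know the least value of $K$ for which Theorem~\ref{thm:np} holds. It is at least $3$ unless $\mathrm P=\mathrm{NP}$, since one can decide in polynomial time whether two rounds suffice~\cite{BR,KSY}.

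Finally, our graphs are obtained by gluing several tubes along common segments, and the construction says nothing about planar graphs. In view of the application to quantum hardware, it would be valuable to determine the best approximation ratio for that class.

\begin{thebibliography}{99}

\bibitem{AR} D.~Aharonov and O.~Regev, Lattice problems in $\mathrm{NP}\cap\mathrm{coNP}$, \emph{J.\ ACM} \textbf{52} (2005), 749--765.

\bibitem{Aich} O.~Aichholzer, E.D.~Demaine, M.~Korman, A.~Lubiw, J.~Lynch, Z.~Mas\'arov\'a, M.~Rudoy, V.~Vassilevska Williams, and N.~Wein, Hardness of token swapping on trees, in \emph{Proc.\ ESA}, 2022; arXiv:2103.06707.

\bibitem{ACG} N.~Alon, F.R.K.~Chung, and R.L.~Graham, Routing permutations on graphs via matchings, \emph{SIAM J.\ Discrete Math.}\ \textbf{7} (1994), 513--530.

\bibitem{Awer} B.~Awerbuch, Complexity of network synchronization, \emph{J.\ ACM} \textbf{32} (1985), 804--823.

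\bibitem{Babai} L.~Babai, On Lov\'asz' lattice reduction and the nearest lattice point problem, \emph{Combinatorica} \textbf{6} (1986), 1--13.

\bibitem{BR} I.~Banerjee and D.~Richards, New results on routing via matchings on graphs, in \emph{Proc.\ FCT}, 2017; arXiv:1706.09355.

\bibitem{BGS} I.~Bansal, O.~G\"unl\"uk, and R.~Shapley, Parallel token swapping for qubit routing, arXiv:2411.18581.

\bibitem{BF} J.~Beck and T.~Fiala, ``Integer-making'' theorems, \emph{Discrete Appl.\ Math.}\ \textbf{3} (1981), 1--8.

\bibitem{BST} I.~Benjamini, I.~Shinkar, and G.~Tsur, Acquaintance time of a graph, \emph{SIAM J.\ Discrete Math.}\ \textbf{28} (2014), 767--785.

\bibitem{DKPZ} M.~Ding, R.~Kyng, M.~Probst Gutenberg, and P.~Zhang, Hardness results for Laplacians of simplicial complexes via sparse-linear equation complete gadgets, in \emph{Proc.\ ICALP}, 2022.

\bibitem{Dinur} I.~Dinur, Approximating $\mathrm{SVP}_\infty$ to within almost-polynomial factors is NP-hard, \emph{Theoret.\ Comput.\ Sci.}\ \textbf{285} (2002), 55--71.

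\bibitem{DP} A.~Dudek and P.~Pra\l{}at, Acquaintance time of random graphs near connectivity threshold, \emph{SIAM J.\ Discrete Math.}\ \textbf{30} (2016), 555--568.

\bibitem{GNVW} D.~Gross, V.~Nesme, H.~Vogts, and R.F.~Werner, Index theory of one dimensional quantum walks and cellular automata, \emph{Comm.\ Math.\ Phys.}\ \textbf{310} (2012), 419--454.

\bibitem{HS} I.M.~Hair and A.~Sahai, Polynomial-factor deterministic NP-hardness for SVP in every $\ell_p$ norm with $p>2$, arXiv:2608.14529.

\bibitem{KSY} J.~Kawahara, T.~Saitoh, and R.~Yoshinaka, The time complexity of permutation routing via matching, token swapping and a variant, \emph{J.\ Graph Algorithms Appl.}\ \textbf{23} (2019), 29--70.

\bibitem{KMP} W.~Kinnersley, D.~Mitsche, and P.~Pra\l{}at, A note on the acquaintance time of random graphs, \emph{Electron.\ J.\ Combin.}\ \textbf{20(3)} (2013), \#P52.

\bibitem{LMR} F.T.~Leighton, B.M.~Maggs, and S.B.~Rao, Packet routing and job-shop scheduling in $O(\text{congestion}+\text{dilation})$ steps, \emph{Combinatorica} \textbf{14} (1994), 167--186.

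\bibitem{LLL} A.K.~Lenstra, H.W.~Lenstra, Jr., and L.~Lov\'asz, Factoring polynomials with rational coefficients, \emph{Math.\ Ann.}\ \textbf{261} (1982), 515--534.

\bibitem{MR} D.~Micciancio and O.~Regev, Lattice-based cryptography, in \emph{Post-Quantum Cryptography}, Springer, Berlin, 2009, pp.~147--191.

\bibitem{Milt} T.~Miltzow, L.~Narins, Y.~Okamoto, G.~Rote, A.~Thomas, and T.~Uno, Approximation and hardness of token swapping, in \emph{Proc.\ ESA}, 2016; arXiv:1602.05150.

\bibitem{RLBL} M.S.~Rudner, N.H.~Lindner, E.~Berg, and M.~Levin, Anomalous edge states and the bulk-edge correspondence for periodically driven two-dimensional systems, \emph{Phys.\ Rev.\ X} \textbf{3} (2013), 031005.

\bibitem{Song} Z.~Song, Hardness of Euclidean closest vector within $n^{1/2-\epsilon}$ and binary nearest codeword within $n^{1-\epsilon}$, Cryptology ePrint Archive, Paper 2026/1655.

\bibitem{ST} A.~Srinivasan and C.-P.~Teo, A constant-factor approximation algorithm for packet routing and balancing local vs.\ global criteria, \emph{SIAM J.\ Comput.}\ \textbf{30} (2001), 2051--2068.

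\bibitem{Zhang} L.~Zhang, Optimal bounds for matching routing on trees, \emph{SIAM J.\ Discrete Math.}\ \textbf{12} (1999), 64--77.

\end{thebibliography}
\end{document}
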